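\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\gr}{\operatorname{gr}}

\newenvironment{proof}{\par\noindent{ Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}
\title{Generators of structure groups and the number of indecomposable
solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite involutive non-degenerate set-theoretic solutions $(X,r)$ of
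the Yang-Baxter equation are studied. It is proved that if $(X,r)$
is indecomposable and $e$ is the largest exponent in the prime
factorization of $n=|X|$, then the structure group of $(X,r)$, and
hence also its permutation group, can be generated by $e^2+e+4$
elements. A family of simple solutions shows that the quadratic
order is best possible. This leads to an estimate of the number
$i(n)$ of indecomposable solutions: if $n$ is composite, with least
prime divisor $p$, then $\log i(n)$ lies between $(n/p-2)\log p$ and
$Ce^2(n/p)\log p$, for an absolute constant $C$. Both results are
extended to solutions with any number of orbits.
\end{abstract}

\section{Introduction}

The Yang-Baxter equation goes back to the work of Yang \cite{Yang}
and Baxter \cite{Baxter} in statistical physics. Following a
proposal of Drinfeld \cite{Drinfeld}, much effort has gone into its
set-theoretic solutions, that is, maps $r\colon X^2\to X^2$ on a
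non-empty set $X$ that satisfy
$$(r\times\id_X)(\id_X\times r)(r\times\id_X)=
(\id_X\times r)(r\times\id_X)(\id_X\times r).$$
The involutive non-degenerate solutions, first investigated in
\cite{ESS,GIVdB}, are governed by two groups: the structure group
$G(X,r)$ and the permutation group $\G(X,r)\subseteq\Sym_X$. Both
are left braces in the sense of Rump \cite{R07}. The survey
\cite{CedoSurvey} contains the background that we need.

The central problem is to describe the finite indecomposable
solutions, those for which $\G(X,r)$ is transitive, and among them
the simple solutions \cite[Problems 4 and 8]{VProb}. Indecomposable
solutions have been classified for prime cardinality \cite{ESS}, for
cardinality $p^2$ \cite{DPT} and for multipermutation level $2$
\cite{JP}, and those of square-free cardinality are known to be
multipermutation solutions \cite{CO23}. On the other side, Ced\'o
and Okni\'nski have constructed large families of simple solutions
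\cite{CO21,CO22,CO24,CO24b}. Little is known about an
\emph{arbitrary} finite indecomposable solution. The main
restrictions on its permutation group are that it is solvable
\cite{ESS}, and imprimitive unless $|X|$ is prime \cite{CJOprimit}.

Even the size of the problem has been unclear; compare
\cite[Problem 5]{VProb}. Let $i(n)$ be the number of isomorphism
classes of indecomposable solutions of cardinality $n$. The
computations in \cite{AMV} show that, for small $n$, very few
solutions are indecomposable. Dietzel, Properzi and Trappeniers
\cite{DPT} remark that this points to strong obstructions to
indecomposability. Jedli\v{c}ka and Pilitowska \cite{JP} proved that
$i(n)\geq 2^{n/2}-1$ if $n$ is a power of $2$. We know of no earlier
upper bound better than $2^{O(n^2)}$, which holds for all solutions
because of solvability.

In this paper we find such an obstruction and we use it to estimate
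$i(n)$. Let $e$ be the largest exponent in the prime factorization
of $n$. We prove that \emph{the structure group of every
indecomposable solution of cardinality $n$ can be generated by
$e^2+e+4$ elements, and its permutation group by $e^2+e+3$
elements.} So $O((\log n)^2)$ generators always suffice, and ten
suffice if $n$ is cube-free. In contrast, a transitive $2$-group of
degree $n$ may need $cn/\sqrt{\log n}$ generators \cite{KovNew}, and
this is the best general bound for transitive groups \cite{LMM}. The
closest earlier result seems to be that two generators suffice for
$\G(X,r)$ in multipermutation level $2$ \cite{JP}. We then prove
that, if $n$ is composite and $p$ is its least prime divisor,
$$\Big(\frac np-2\Big)\log p\;\leq\;\log i(n)\;\leq\;
C\,e^2\,\frac np\,\log p,$$
where $C$ is an absolute constant. This determines $\log i(n)$ up to
a constant factor whenever $e$ is bounded, and up to a factor
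$O((\log n)^2)$ for every composite $n$. The upper bound is the new
part. It applies in particular to simple solutions.

The starting point is an elementary observation. If an element $b$
of a left brace satisfies $\lambda_b(z)=z$, then
$z^{-1}bz=\lambda_z^{-1}(b)$; for $z$ fixed by the whole brace this
is \cite[Lemma 1.1]{DPT}. So conjugation by an element with a small
orbit agrees with an additive map on a subgroup of small index. After
passing to an associated graded module, this allows us to turn
generators of the additive group, as a module, into generators of the
multiplicative group.

The contents of the sections are the following. Notation and quoted
results are collected in Section \ref{prelim}. In Section
\ref{braces} we bound the number of generators of the multiplicative
group of a finite left brace that is additively generated by $k$
orbits of the lambda map. In Section \ref{structure} this is applied
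to an arbitrary finite solution. We also show that some of the simple
solutions of \cite{CO22} have structure groups that need $e(e-2)/8$
generators. In Section \ref{count} we estimate the number of
indecomposable solutions, and more generally the number of solutions
with $k$ orbits.

\section{Preliminaries}\label{prelim}

Given a set-theoretic solution $(X,r)$, write
$r(x,y)=(\sigma_x(y),\gamma_y(x))$. It is involutive if $r^2=\id$,
and non-degenerate if all $\sigma_x$ and $\gamma_y$ are permutations
of $X$.

\bigskip
\noindent{\bf Convention.} By a solution of the YBE we always mean a
set-theoretic solution that is involutive and non-degenerate.
Logarithms are to the base $2$.
\bigskip

A solution of the YBE is determined by the maps $\sigma_x$.
Conversely, a family $(\sigma_x)_{x\in X}$ of permutations of a finite
set $X$ comes from a solution if and only if
\begin{equation}\label{cycle}
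\sigma_x\sigma_{\sigma_x^{-1}(y)}=\sigma_y\sigma_{\sigma_y^{-1}(x)},
\end{equation}
for all $x,y\in X$; see \cite[Proposition 8.2]{CedoSurvey}. The
permutation group is $\G(X,r)=\gr(\sigma_x\mid x\in X)$, and its
orbits on $X$ are called the orbits of the solution. The solution is
indecomposable if it has only one orbit. It is simple if $|X|>1$ and
each epimorphism onto a solution with more than one element is
bijective. Simple solutions with $|X|>2$ are indecomposable
\cite[Proposition 4.1]{CO21}.

A left brace $B$ carries an abelian group structure $(B,+)$ and a
group structure $(B,\circ)$, related by
$a\circ(b+c)+a=a\circ b+a\circ c$. We write $ab$ for $a\circ b$. The
formula $\lambda_a(b)=ab-a$ defines an action of $(B,\circ)$ on
$(B,+)$ by automorphisms, and an orbit in $B$ will mean an orbit of
this action. For all $a,b\in B$,
\begin{equation}\label{basic}
a\,\lambda_a^{-1}(b)=a+b=b\,\lambda_b^{-1}(a)
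\qquad\mbox{and}\qquad a^{-1}b=\lambda_a^{-1}(b-a).
\end{equation}
A left ideal is an additive subgroup that is invariant under all
$\lambda_a$. It is also a multiplicative subgroup, and it is called an
ideal if it is normal in $(B,\circ)$. The kernel of the action is an
ideal $\soc(B)$, on which both operations agree, and
$aba^{-1}=\lambda_a(b)$ for $a\in B$ and $b\in\soc(B)$.

We denote by $\gr(S)$ and $\gr(S)_+$ the multiplicative and the
additive subgroup generated by $S$. Suppose that $B$ is finite. If $S$
is a union of orbits, then $\gr(S)_+$ is a left ideal, and
(\ref{basic}) shows that $\gr(S)=\gr(S)_+$. For a prime $p$, the Sylow
$p$-subgroup $B_p$ and the Hall $p'$-subgroup $B_{p'}$ of $(B,+)$ are
left ideals. Hence $B=B_{p'}B_p$, and $(B,\circ)$ is solvable by
Hall's theorem.

The structure group $G(X,r)$ has generators $x\in X$ and defining
relations $x\,\sigma_x^{-1}(y)=y\,\sigma_y^{-1}(x)$. It is a left brace
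whose additive group is the free abelian group on $X$, with
$\lambda_x(y)=\sigma_x(y)$ for $x,y\in X$, and
$G(X,r)/\soc(G(X,r))\cong\G(X,r)$; see \cite{ESS,CedoSurvey}. Let $X$
be finite, so that the additive group is $\Z^X$. If $m$ is a positive
integer such that $m\Z^X\subseteq\soc(G(X,r))$, for example any
multiple of $|\G(X,r)|$, then $m\Z^X$ is an ideal. We put
$$G_m(X,r)=G(X,r)/m\Z^X.$$
These finite left braces are well known; see for instance
\cite{Dehornoy}. A normal subgroup of index $t$ of $G(X,r)$ contains
$t|\G(X,r)|\Z^X$. So every finite quotient of the group $G(X,r)$ is a
quotient of some $G_m(X,r)$.

The least number of generators of a group $G$ is denoted by $d(G)$.
For an integer $n>1$, we denote by $e(n)$ the largest exponent in its
prime factorization, and we put $e(1)=0$. Two results from group theory
will be used.

\begin{theorem}[Linnell and Warhurst \cite{LW}, see also \cite{KN}]
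\label{LW}
If $G$ is a virtually polycyclic group and $d(\bar G)\leq t$ for every
finite quotient $\bar G$ of $G$, then $d(G)\leq t+1$.
\end{theorem}

\begin{theorem}[P\'alfy \cite{Palfy}, Wolf \cite{Wolf}]\label{PW}
A solvable primitive permutation group of degree $m$ has order at most
$m^{13/4}$.
\end{theorem}

\section{Generators of left braces with few orbits}\label{braces}

Let $P$ be a finite $p$-group acting by automorphisms on a finite
abelian $p$-group $L$. Define
$$L_0=L,\qquad L_{j+1}=\gr(g(b)-b\mid g\in P,\ b\in L_j)_+,\qquad
V_j=L_j/L_{j+1}.$$
Each $L_j$ is $P$-invariant, and $L_j=0$ for large $j$. Let
$\theta_j\colon L_j\to V_j$ be the natural map. For $g\in P$, the
endomorphism $g-1$ of $L$ induces homomorphisms
$\bar g\colon V_j\to V_{j+1}$.

\begin{lemma}\label{graded}
Suppose that $P$ is generated by a set $Z$, and that $L$ is generated by
the orbit of an element $x$, of cardinality at most $p^e$. Then $V_0$ is
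generated by $\theta_0(x)$, and there exist $z_1,\dots,z_l\in Z$, with
$l\leq e$, such that
$$V_{j+1}=\bar z_1(V_j)+\dots+\bar z_l(V_j),\quad\mbox{for all }j\geq 0.$$
\end{lemma}

\begin{proof}
All elements of the orbit of $x$ have the same image
$\bar x=\theta_0(x)$ in $V_0$. This gives the first assertion.

Let $P=P_1\supseteq P_2\supseteq\cdots$ be the lower central series, let
$\mathfrak g=\bigoplus_i P_i/P_{i+1}$ be the associated Lie ring
\cite{Lazard}, and let $V=\bigoplus_jV_j$. From the identities
\begin{eqnarray*}
gh-1&=&(g-1)+(h-1)+(g-1)(h-1),\\
g^{-1}h^{-1}gh-1&=&g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big)
\end{eqnarray*}
one gets, as usual, that $(g-1)L_j\subseteq L_{j+i}$ for $g\in P_i$, and
that $V$ is a $\mathfrak g$-module in which $gP_{i+1}$ acts by the maps
$V_j\to V_{j+i}$ induced by $g-1$. In particular, $gP_2$ acts as
$\bar g$ and $\overline{gh}=\bar g+\bar h$. Hence
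\begin{equation}\label{allZ}
V_{j+1}=\sum_{z\in Z}\bar z(V_j).
\end{equation}
Let $H$ be the stabilizer of $x$ in $P$. The additive subgroup
$$\mathfrak h=\bigoplus_i\,(H\cap P_i)P_{i+1}/P_{i+1}$$
of $\mathfrak g$ has index $[P:H]\leq p^e$, and $\mathfrak h\bar x=0$.

For $T\subseteq Z$, let $\mathfrak g(T)$ be the Lie subring generated by
the elements $zP_2$, $z\in T$. Start with $T=\emptyset$ and adjoin
elements of $Z$, one at a time, as long as this can be done so that the
group $\mathfrak g(T)+\mathfrak h$ increases. After $l\leq e$ steps we
reach a set $T=\{z_1,\dots,z_l\}$ such that
$$\mathfrak g(T\cup\{z\})\subseteq\mathfrak g(T)+\mathfrak h,\quad
\mbox{for all }z\in Z.$$
Let $N$ be the subgroup of $V$ generated by the elements
$t_1\cdots t_m\bar x$, with $m\geq0$ and $t_i\in\mathfrak g(T)$. Fix
$z\in Z$. We prove by induction on $m$ that
$at_1\cdots t_m\bar x\in N$ for all $a\in\mathfrak g(T\cup\{z\})$. For
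$m=0$ this holds because $a\in\mathfrak g(T)+\mathfrak h$ and
$\mathfrak h\bar x=0$. For $m>0$, we have
$$at_1\cdots t_m\bar x=t_1(at_2\cdots t_m\bar x)+[a,t_1]t_2\cdots t_m\bar x.$$
Since $[a,t_1]\in\mathfrak g(T\cup\{z\})$, both terms are in $N$ by the
induction hypothesis.

Thus $\bar z(N)\subseteq N$ for all $z\in Z$, and (\ref{allZ}) yields
$N=V$. Therefore $V_j$ is generated by the elements
$\bar z_{i_1}\cdots\bar z_{i_j}(\bar x)$, with $1\leq i_1,\dots,i_j\leq l$.
The lemma follows.
\end{proof}

Now let $P$ be a left brace of $p$-power order and let $L$ be a left
ideal of $P$, on which $P$ acts by the lambda map. Then every $L_j$ is a
left ideal. For $b,c\in L_j$, we have
$bc=b+\lambda_b(c)\in b+c+L_{j+1}$. So $\theta_j$ is also an epimorphism
from the multiplicative group of $L_j$ onto $V_j$, with kernel $L_{j+1}$.

For a subset $\omega$ of $P$ and $z\in\omega$, define
$$A_j(z,\omega)=\gr\big(\theta_j(b)\mid b\in L_j,\
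\lambda_b^{-1}(z)\in\omega\big)_+,\qquad
w(z,\omega)=\prod_{j\geq0}\,[V_j:A_j(z,\omega)].$$
Note that $w(z,\omega)$ cannot increase when $\omega$ is enlarged.

\begin{lemma}\label{weight}
Let $\Orb\subseteq P$ be an orbit of the group $(L,\circ)$, acting by the
lambda map, and let $\omega$ be a subset of $P$ that meets $\Orb$. Then
there exists $z\in\omega\cap\Orb$ such that
$w(z,\omega)\leq|\Orb|/|\omega\cap\Orb|$.
\end{lemma}

\begin{proof}
We construct sets $\Orb=\Orb_0\supseteq\Orb_1\supseteq\cdots$ such that
$\Orb_j$ is an $L_j$-orbit that meets $\omega$. Put
$\delta_j=|\omega\cap\Orb_j|/|\Orb_j|$. Since $L_{j+1}$ is normal in
$L_j$, the set $\Orb_j$ is a union of $L_{j+1}$-orbits of equal
cardinality, and $V_j$ permutes them transitively. Suppose that there are
$n_j$ of these orbits and that $n_j'$ of them meet $\omega$. Let
$\Orb_{j+1}$ be one whose intersection with $\omega$ is largest. Then
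$$\delta_{j+1}\geq\delta_j\,n_j/n_j'.$$
For large $j$ we have $\Orb_j=\{z\}$, with $z\in\omega$, and $\delta_j=1$.
Hence $\prod_jn_j/n_j'\leq1/\delta_0$.

For $b\in L_j$,
$$\lambda_b^{-1}(\Orb_{j+1})=\{\lambda_{cb}^{-1}(z)\mid c\in L_{j+1}\}.$$
If this set meets $\omega$, then $\theta_j(b)=\theta_j(cb)\in A_j(z,\omega)$
for a suitable $c\in L_{j+1}$. By transitivity, this happens for
$|V_j|n_j'/n_j$ elements $\theta_j(b)$ of $V_j$. So
$[V_j:A_j(z,\omega)]\leq n_j/n_j'$, and $w(z,\omega)\leq1/\delta_0$.
\end{proof}

\begin{definition}
A finite left brace $B$ is of type $(k,e)$ if there exist orbits
$X_1,\dots,X_k$ in $B$, not necessarily distinct, such that
$B=\gr(X_1\cup\dots\cup X_k)_+$ and $e(|X_i|)\leq e$ for all $i$.
\end{definition}

The next result is the key step of the paper.

\begin{theorem}\label{key}
Let $B$ be a finite left brace of type $(k,e)$ and let $p$ be a prime.
Then there exists a subset $S$ of $B_p$ such that
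$$|S|\leq k(e^2+e+1)\qquad\mbox{and}\qquad B=\gr(B_{p'}\cup S).$$
\end{theorem}

\begin{proof}
Put $P=B_p$ and $Q=B_{p'}$. The additive projection of $B$ onto $P$
commutes with all $\lambda_a$. So it maps $X_i$ onto an orbit $Z_i$ in $B$
whose cardinality divides $|X_i|$. The set $Z=Z_1\cup\dots\cup Z_k$
generates $(P,+)$, and hence also $(P,\circ)$.

The orbits of $Q$ on $Z$ will be called classes, and $[z]$ will denote the
class of $z$. If $z\in Z_i$ and $H$ is the stabilizer of $z$ in $B$, then
$|Q\cap H|$ divides the $p'$-part of $|H|$. So $|[z]|$ is a multiple of the
$p'$-part of $|Z_i|$. Therefore
\begin{equation}\label{classes}
Z_i\mbox{ consists of at most }p^e\mbox{ classes.}
\end{equation}
Since $p^{e+1}$ does not divide $|Z_i|$, there is a $P$-orbit
$O_i\subseteq Z_i$ with $|O_i|\leq p^e$. As $B=QP$, every class in $Z_i$
meets $O_i$.

Let $D$ be any subgroup of $(B,\circ)$ that contains $Q$. If $q\in Q$,
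$z\in Z$ and $y=\lambda_q(z)$, then $qz=y\,\lambda_y^{-1}(q)$ by
(\ref{basic}), and $\lambda_y^{-1}(q)\in Q$. Hence
\begin{equation}\label{saturated}
z\in D\cap Z\ \mbox{ implies }\ [z]\subseteq D.
\end{equation}
In particular, if $D$ contains all the sets $O_i$, then it contains $Z$,
and so $D=B$. Thus it is enough to find, for each $O=O_i$, a set
$S_O\subseteq P$ with $|S_O|\leq e^2+e+1$ such that
$O\subseteq\gr(Q\cup S_O)$.

Fix $O$ and $x\in O$. Let $L=\gr(O)_+=\gr(O)$. This is a left ideal of the
left brace $P$, and we use the notation of the two lemmas. We say that
$z\in Z$ is good if $w(z,[z])\leq p^e$.

First we show that the good elements generate $(P,\circ)$. If $z\in O$,
then the $L$-orbit of $z$ is contained in $O$, and Lemma \ref{weight}, with
$\omega=\{z\}$, gives $w(z,[z])\leq w(z,\{z\})\leq|O|\leq p^e$. So the group
generated by the good elements contains $L$. Now let $z\in Z$ be arbitrary
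and let $\Orb$ be its $L$-orbit. By (\ref{classes}), some class $\omega$
satisfies $|\omega\cap\Orb|\geq|\Orb|/p^e$. By Lemma \ref{weight}, there is
$b\in L$ such that $y=\lambda_b^{-1}(z)$ is good. By (\ref{basic}),
$z\,\lambda_z^{-1}(b)=by$, so that $z\in LyL$. Since $Z$ generates $P$, the
assertion follows.

By Lemma \ref{graded}, there exist good elements $z_1,\dots,z_l$, with
$l\leq e$, such that $V_{j+1}=\sum_{h=1}^l\bar z_h(V_j)$ for all $j$. Choose
subsets $C_{h,j}\subseteq L_j$ of least cardinality such that
\begin{equation}\label{complete}
V_j=A_j(z_h,[z_h])+\gr(\theta_j(C_{h,j}))_+ .
\end{equation}
Since $z_h$ is good, $\sum_j|C_{h,j}|\leq e$ for every $h$. So the set
$$S_O=\{x,z_1,\dots,z_l\}\cup\{\lambda_{z_h}(c)-c\mid 1\leq h\leq l,\
j\geq0,\ c\in C_{h,j}\}$$
has at most $1+e+e^2$ elements. Put
$$D=\gr(Q\cup S_O),\qquad R=\gr(L\cup\{z_1,\dots,z_l\}),\qquad
K=(D\cap R)R',$$
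where $R'$ is the commutator subgroup of the $p$-group $R$. Note that
$S_O\subseteq K$. We shall prove that
\begin{equation}\label{onto}
\theta_j(K\cap L_j)=V_j,\quad\mbox{for all }j\geq0.
\end{equation}
For $j=0$ this holds because $x\in K$. Let $j\geq0$ and $1\leq h\leq l$, and
write $z=z_h$. If $c\in C_{h,j}$, then $\lambda_z(c)-c\in K\cap L_{j+1}$, and
its image in $V_{j+1}$ is $\bar z(\theta_j(c))$.

Next, let $b\in L_j$ be such that $y=\lambda_b^{-1}(z)\in[z]$, and put
$b'=\lambda_z^{-1}(b)\in L_j$. By (\ref{basic}),
$$by=zb'.$$
Hence $y\in R$, and $b^{-1}b'\equiv yz^{-1}$ modulo $R'$. By
(\ref{saturated}), $y\in D$. Therefore $b^{-1}b'\in K$. On the other hand,
$b'-b\in L_{j+1}$, and $b^{-1}b'=\lambda_b^{-1}(b'-b)$ by (\ref{basic}). As
$P$ acts trivially on $V_{j+1}$, we get that $b^{-1}b'\in K\cap L_{j+1}$ and
$$\theta_{j+1}(b^{-1}b')=\theta_{j+1}(\lambda_z^{-1}(b)-b)=
-\bar z(\theta_j(b)).$$
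In view of (\ref{complete}), the subgroup $\theta_{j+1}(K\cap L_{j+1})$
contains $\bar z_h(V_j)$. This holds for every $h$, so (\ref{onto}) is
proved.

Since $L_j=0$ for large $j$, a descending induction based on (\ref{onto})
gives $L\subseteq K$. Hence $R=K=(D\cap R)R'$. But $R'$ is contained in the
Frattini subgroup of $R$, so $R=D\cap R$. Thus $O\subseteq D$, as required.
\end{proof}

To get rid of the Hall subgroups we use the method of Gasch\"utz
\cite{Gaschutz}.

\begin{theorem}\label{gen}
Let $B$ be a finite left brace of type $(k,e)$ and let $s=k(e^2+e+1)$. Let
$G$ be a quotient of the group $(B,\circ)$, and let $U_1,\dots,U_l$ be the
factors of a chief series of $G$. If $t\geq s+2$, then the proportion of the
$t$-tuples of elements of $G$ that generate $G$ is at least
$$\prod_{i=1}^l\left(1-|U_i|^{s+1-t}\right).$$
In particular, $d(B,\circ)\leq k(e^2+e+1)+2$.
\end{theorem}

\begin{proof}
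Let $U$ be a finite $(B,\circ)$-module of $p$-power order, and let $S$ be as
in Theorem \ref{key}. Since $|B_{p'}|$ is prime to $|U|$, every $1$-cocycle
$B\to U$ is the sum of a coboundary and a cocycle that vanishes on $B_{p'}$.
The set on which a cocycle vanishes is a subgroup. So a cocycle that vanishes
on $B_{p'}$ is determined by its values on $S$. Hence there are at most
$|U|^{s+1}$ cocycles $B\to U$. The same bound then holds for every quotient of
$(B,\circ)$.

We argue by induction on $l$. Let $U$ be the smallest non-trivial term of the
chief series. It is elementary abelian, because $G$ is solvable. A generating
$t$-tuple of $G/U$ has $|U|^t$ lifts to $G$. By the minimality of $U$, each lift
generates either $G$ or a complement of $U$, and each complement contains
exactly one lift. The number of complements is at most the number of cocycles
$G/U\to U$. Therefore the proportion of lifts that generate $G$ is at least
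$1-|U|^{s+1-t}$, and the result follows.
\end{proof}

\section{Generators of structure groups and of permutation groups}
\label{structure}

We can now prove the first main result.

\begin{theorem}\label{main1}
Let $(X,r)$ be a finite solution of the YBE with orbits $X_1,\dots,X_k$, and let
$e=\max_ie(|X_i|)$. Then
$$k\leq d(G(X,r))\leq k(e^2+e+1)+3\quad\mbox{and}\quad
d(\G(X,r))\leq k(e^2+e+1)+2.$$
In particular, if $(X,r)$ is indecomposable and $e=e(|X|)$, then
$d(G(X,r))\leq e^2+e+4$ and $d(\G(X,r))\leq e^2+e+3$.
\end{theorem}

\begin{proof}
The image of $X_i$ in $G_m(X,r)$ is an orbit whose cardinality divides $|X_i|$.
So every $G_m(X,r)$ is of type $(k,e)$. By Theorem \ref{gen}, every finite
quotient of $G(X,r)$, and in particular $\G(X,r)$, can be generated by
$k(e^2+e+1)+2$ elements. The group $G(X,r)$ has a finitely generated abelian
subgroup of finite index, so Theorem \ref{LW} gives the upper bound for
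$d(G(X,r))$. Finally, the defining relations show that there is an epimorphism
$G(X,r)\to\Z^k$ that sends $X_i$ to the $i$-th vector of the standard basis.
\end{proof}

\begin{remark}
{\rm No bound in terms of $e$ holds for transitive solvable groups in general.
Let $E=(\Z/(p))^2$, and let $J$ be the augmentation ideal of the group algebra of
$E$ over $\Z/(p)$. The subgroup $J^{p-1}\rtimes E$ of $\Z/(p)\wr E$ is transitive
of degree $p^3$. It needs $p+2$ generators, because $J^{p-1}/J^p$ has dimension
$p$. So for $p\geq17$ it is not the permutation group of an indecomposable
solution of cardinality $p^3$.}
\end{remark}

Next we show that the bounds of Theorem \ref{main1} have the right order in $e$.
We need the solutions constructed in \cite[Section 3]{CO22}. Let $A$ be a nonzero
finite abelian group and let $(j_a)_{a\in A}$ be a family of elements of $A$ with
$j_a=j_{-a}$. Then the formula
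\begin{equation}\label{CO}
\sigma^{-1}_{(a,a')}(c,c')=(c-a',\,c'+j_{c-a})
\end{equation}
defines a solution $(A^2,r)$ of the YBE. For $0\neq a\in A$, let $W_a$ be the
smallest subgroup of $A$ that contains $j_c-j_{c+v}$ for all $c\in A$ and all
$v\in W_a\cup\{a\}$. By \cite[Theorem 3.6]{CO22}, the solution is simple if
$W_a=A$ for all $a\neq0$.

\begin{proposition}\label{sharp}
Let $p$ be a prime and let $m\geq3$. There exist a simple solution $(X,r)$ of
cardinality $p^{2m}$ and an indecomposable solution $(Y,r')$ of cardinality
$p^{2m+1}$ such that neither $G(X,r)$ nor $\G(Y,r')$ can be generated by fewer
than $m(m-1)/2$ elements.
\end{proposition}

\begin{proof}
Let $A=(\Z/(p))^m$, with standard basis $v_1,\dots,v_m$. Put $j_a=v_h$ if
$a=\pm v_h$, and $j_a=0$ for all other $a\in A$. Let $(X,r)=(A^2,r)$ be the
solution given by (\ref{CO}). Let $a\neq0$. Since $m\geq3$, there is $h$ such that
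$v_h+a$ has at least two nonzero coordinates. Then
$v_h=j_{v_h}-j_{v_h+a}\in W_a$, and hence also $v_l=j_{v_l}-j_{v_l+v_h}\in W_a$
for every $l\neq h$. So $(X,r)$ is simple.

Fix $1\leq i<l\leq m$. For $u,u'\in A$, put $\kappa(u)=u_iu_l$ and
$\beta(u,u')=u_iu_l'+u_lu_i'$, where the subscripts denote coordinates. Define
$F=F_{i,l}\colon X\to\Z/(p)$ by
$$F(c,c')=\beta(c,c')-\kappa(c').$$
Let $x=(a,a')$, $y=(c,c')$ and $u=j_{c-a}=j_{a-c}$. Then
$$F(\sigma_x^{-1}(y))-F(y)=\beta(c,u)-\beta(a',c')-\beta(a'+c',u)-\kappa(u).$$
The right-hand side is symmetric in $x$ and $y$, because $\beta(v_h,v_h)=0$ for
all $h$, and so $\beta(c-a,u)=0$. Thus $F$ respects the defining relations of
$G(X,r)$, and it extends to a homomorphism $G(X,r)\to\Z/(p)$. For $i'<l'$, the
value $F_{i,l}(v_{i'},v_{l'})$ is $1$ if $(i',l')=(i,l)$, and $0$ otherwise. Hence
the maps $F_{i,l}$ define an epimorphism
$$\varphi\colon G(X,r)\longrightarrow(\Z/(p))^{m(m-1)/2}.$$

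For $x=(a,a')$, put $x_h=(a-ha',a')$. Since $j_0=0$, we have
$\sigma_{x_h}^{-1}(x_h)=x_{h+1}$, and (\ref{basic}) gives
$px=x_0x_1\cdots x_{p-1}$ in $G(X,r)$. By (\ref{CO}),
$$\lambda_{px}^{-1}(c,c')=\sigma^{-1}_{x_{p-1}}\cdots\sigma^{-1}_{x_0}(c,c')=
(c-pa',\,c'+pj_{c-a})=(c,c').$$
Moreover,
$$F(px)=\sum_{h=0}^{p-1}\big(F(x)-2h\kappa(a')\big)=0.$$
So $B=G_p(X,r)$ is defined, and $\varphi$ factors through $(B,\circ)$.

It remains to realize $(B,\circ)$ as $\G(Y,r')$. We use an abelian extension in the
sense of \cite{LV}. Let $Y=X\times\Z/(p)$. For $g\in B=(\Z/(p))^X$, denote by $g_y$
its coordinate at $y\in X$, and put
$$g\cdot(y,u)=(\lambda_g(y),\,u+g_{\lambda_g(y)}).$$
Since $gh=g+\lambda_g(h)$, this is an action of $(B,\circ)$ on $Y$, and it is
faithful. Let $\sigma'_{(x,u)}$ be the permutation by which $x$ acts. Both sides of
(\ref{cycle}), written for $(x,u)$ and $(y,u')$, are equal to the action of $x+y$.
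So we get a solution $(Y,r')$ with $\G(Y,r')\cong(B,\circ)$.

The action is transitive on the first coordinate, and it commutes with the
translations of the second coordinate. If it were not transitive, then an orbit
would be the graph of a map $f\colon X\to\Z/(p)$, and we would have
$f(\lambda_g(y))=f(y)+g_{\lambda_g(y)}$ for all $g$ and $y$. Taking $g\in X$ and
summing over $y$, we would get $0=1$. So $(Y,r')$ is indecomposable.
\end{proof}

\section{The number of indecomposable solutions}\label{count}

We shall count the solutions whose permutation group lies in a given solvable group
$W$. This strategy was used for groups by Pyber \cite{Pyber}, and a related one for
racks by Blackburn \cite{Blackburn}. The following standard lemma shows that few
groups $W$ are needed.

\begin{lemma}\label{wreath}
Let $X$ be a set of cardinality $n>1$ and let $p$ be the least prime divisor of $n$.
There is a family of at most $2^{8(\log n)^3}$ subgroups of $\Sym_X$, each of order
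at most $p^{13n/p}$, such that every transitive solvable subgroup of $\Sym_X$ is
conjugate to a subgroup of a member of the family.
\end{lemma}

\begin{proof}
A maximal chain of systems of blocks embeds a transitive solvable group in an
iterated wreath product $W=H_h\wr\dots\wr H_1$, where $H_i$ is a solvable primitive
group of degree $m_i\geq p$ and $n=m_1\cdots m_h$. Note that
$(\log m)/m\leq2(\log p)/p$ for all $m\geq p$. By Theorem \ref{PW},
$$\log|W|=\sum_{i=1}^hm_1\cdots m_{i-1}\log|H_i|\leq\frac{13}4\sum_{i=1}^h
\frac n{2^{h-i}}\cdot\frac{\log m_i}{m_i}\leq13\,\frac np\log p.$$
A solvable primitive group of degree $m$ is conjugate to a subgroup of the affine
group $\mathrm{AGL}_j(q)$, where $m=q^j$ and $q$ is prime. This affine group has order
at most $m^{2\log m}$. By Theorem \ref{PW}, the subgroup is generated by at most
$\frac{13}4\log m$ elements. So there are at most $2^{7(\log m)^3}$ choices for it.
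There are at most $n^{\log n}$ ordered factorizations of $n$, and
$\sum_i(\log m_i)^3\leq(\log n)^3$. The lemma follows.
\end{proof}

\begin{proposition}\label{inW}
Let $X$ be a set of cardinality $n>1$ and let $W$ be a subgroup of $\Sym_X$. Let
$\mathcal S$ be the set of solutions $(X,r)$ of the YBE with $\G(X,r)\subseteq W$ that
have at most $k$ orbits and satisfy $e(|Y|)\leq e$ for every orbit $Y$. Put
$s=k(e^2+e+1)$. Let $p$ be the least prime divisor of $n$ if $k=1$, and let $p=2$ if
$k>1$. Then
$$|\mathcal S|\leq|W|^{s+4}\,2^{8n/p}.$$
\end{proposition}

\begin{proof}
Let $m=|W|$, $M=(\Z/(m))^X$ and $t=s+3$. For $(X,r)\in\mathcal S$, the left brace
$B=G_m(X,r)$ is of type $(k,e)$ and its additive group is $M$. We first show that the
proportion of $t$-tuples that generate $(B,\circ)$ is at least
$$\varepsilon=|W|^{-1}2^{-8n/p}.$$

Let $\Lambda=\soc(G(X,r))$ and $N=\Lambda/m\Z^X$. Then $N$ is an abelian normal subgroup
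of $(B,\circ)$, on which conjugation is given by the lambda map, and $B/N\cong\G(X,r)$.
The Frattini subgroup $\Phi(N)$ is contained in the Frattini subgroup of $(B,\circ)$. So
the proportion is the same for $B$ and for $B/\Phi(N)$. By Theorem \ref{gen} and the
inequality $1-u\geq4^{-u}$, valid for $0\leq u\leq1/2$, it is at least $4^{-\Sigma}$,
where
$$\Sigma=\sum_U|U|^{-2}$$
and $U$ runs through the factors of a chief series of $B/\Phi(N)$ that passes through
$N/\Phi(N)$. The factors in $B/N$ contribute at most $\frac14\log|W|$ to $\Sigma$. The
other factors are composition factors of the $\G(X,r)$-modules $N/qN$, with $q$ prime.
Here $N/qN$ is a quotient of $\Lambda/q\Lambda$, which has dimension $n$ over $\Z/(q)$.
So the primes $q\geq p$ contribute at most
$$\sum_{q\geq p}\frac n{q^2}\leq\frac{2n}p.$$

Suppose that $q<p$. Then $k=1$ and $q$ does not divide $n$. Let $H$ be a Hall subgroup of
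$\G(X,r)$ for the set of prime divisors of $n$. Its index is prime to $n$, so $H$ is
transitive on $X$. As $\Lambda$ has finite index in $\Z^X$, the elements of $\Lambda$
fixed by $H$ form a group of rank $1$. Since $q$ does not divide $|H|$, the idempotent
$|H|^{-1}\sum_{h\in H}h$ acts on the localization of $\Lambda$ at $q$, with rank $1$.
Hence it has rank $1$ on $\Lambda/q\Lambda$, and $H$ acts trivially on at most one
composition factor of this module. All prime divisors of $|H|$ are at least $p$, so every
other composition factor has at least $p$ elements. Thus the primes $q<p$ contribute at
most
$$\sum_{q<p}\Big(\frac1{q^2}+\frac n{p^2}\Big)\leq1+\frac np\leq\frac{2n}p.$$
Therefore $\Sigma\leq\frac14\log|W|+4n/p$, and $4^{-\Sigma}\geq\varepsilon$, as claimed.

The map $v\mapsto(v,\lambda_v|_X)$ identifies $(B,\circ)$ with a subgroup of $M\rtimes W$.
This subgroup determines $r$, because its only element with first component the image of
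$x\in X$ has second component $\sigma_x$. Hence different solutions in $\mathcal S$ give
different subgroups of $M\rtimes W$. Each of these subgroups has order $|M|$ and has at
least $\varepsilon|M|^t$ generating $t$-tuples. Consequently
$$|\mathcal S|\,\varepsilon\,|M|^t\leq|M\rtimes W|^t=|M|^t|W|^t,$$
and the result follows.
\end{proof}

For the lower bounds we use solutions of multipermutation level at most $2$. For $k=1$
they belong to the family found by Jedli\v{c}ka and Pilitowska \cite{JP}; see also
\cite[Theorem 2.2]{DPT}.

\begin{proposition}\label{lower}
Let $p$ be a prime, $k\geq1$ and $m\geq2$. There exist at least
$$\frac{p^{k^2m-2k}}{k!\,m^{k-1}}$$
pairwise non-isomorphic solutions of the YBE with $k$ orbits, each of cardinality $mp$.
\end{proposition}

\begin{proof}
Let $X=\{1,\dots,k\}\times\Z/(m)\times\Z/(p)$. Choose maps $c_{i,l}\colon\Z/(m)\to\Z/(p)$,
for $1\leq i,l\leq k$, such that $c_{l,l}(0)=0$ and $c_{l,l}(1)=1$. There are $p^{k^2m-2k}$
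such families $c$. Define
$$\sigma_{(i,a,u)}(l,b,v)=(l,\,b+1,\,v+c_{i,l}(b-a)).$$
For $x=(i,a,u)$ and $y=(i',a',u')$, both sides of (\ref{cycle}) send $(l,b,v)$ to
$$(l,\,b+2,\,v+c_{i,l}(b+1-a)+c_{i',l}(b+1-a')).$$
So we get a solution $(X,r_c)$. Call $\{(l,b)\}\times\Z/(p)$ the fiber over $(l,b)$. The
permutation $\sigma_y^{-1}\sigma_x$ preserves every fiber. If $y$ lies over $(l,b)$ and $x$
lies over $(i,a)$, then it acts on the fiber over $(l,b)$ as
\begin{equation}\label{translation}
v\longmapsto v+c_{i,l}(b-a).
\end{equation}
For $(i,a)=(l,b-1)$ this is $v\mapsto v+1$. Hence the fibers are the orbits of
$\gr(\sigma_y^{-1}\sigma_x\mid x,y\in X)$, and the orbits of the solution are the sets
$\{l\}\times\Z/(m)\times\Z/(p)$.

It follows that an isomorphism $f\colon(X,r_c)\to(X,r_{c'})$ permutes the fibers. It sends
the fiber over $(l,b)$ to the fiber over $(\rho(l),b+b_l)$, for some permutation $\rho$ and
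some $b_1,\dots,b_k\in\Z/(m)$. By (\ref{translation}) with $(i,a)=(l,b-1)$, the map $f$ is a
translation in the last coordinate on each fiber. Applying (\ref{translation}) again, we get
$$c'_{\rho(i),\rho(l)}(b+b_l-b_i)=c_{i,l}(b),$$
for all $i,l,b$. So $c'$ is determined by $c$, $\rho$ and the differences $b_l-b_1$. Thus at
most $k!\,m^{k-1}$ families give the same solution up to isomorphism.
\end{proof}

Recall that $i(n)$ is the number of isomorphism classes of indecomposable solutions of the
YBE of cardinality $n$. If $n$ is prime, then $i(n)=1$ by \cite[Theorem 2.13]{ESS}. Our
second main result covers all other $n>1$.

\begin{theorem}\label{main2}
There exists a constant $C$ with the following property. If $n$ is composite, $p$ is its
least prime divisor and $e=e(n)$, then
$$\Big(\frac np-2\Big)\log p\;\leq\;\log i(n)\;\leq\;C\,e^2\,\frac np\,\log p.$$
\end{theorem}

\begin{proof}
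The lower bound is Proposition \ref{lower} with $k=1$ and $m=n/p$. Every indecomposable
solution of cardinality $n$ is isomorphic to a solution whose permutation group lies in one
of the groups of Lemma \ref{wreath}. So Proposition \ref{inW} yields
$$\log i(n)\leq13(e^2+e+5)\frac np\log p+\frac{8n}p+8(\log n)^3.$$
Since $n$ is composite, $n/p\geq\sqrt n$. Hence the last term is $O(n/p)$, and the upper bound
follows.
\end{proof}

For example, $i(n)=2^{\Theta(n)}$ when $n$ runs through the even cube-free integers. For each
fixed $e\geq2$, we get $i(p^e)=p^{\Theta(p^{e-1})}$ as the prime $p$ tends to infinity; for
$e=2$ this agrees with the classification in \cite{DPT}. Since $e(n)\leq\log n$, there are at
most $2^{O(n(\log n)^2)}$ indecomposable solutions of cardinality $n$ for every $n$.

The same argument measures how the number of solutions grows with the number of orbits.

\begin{theorem}\label{main3}
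There exists a constant $C$ such that, for all $n,k,e\geq1$, the following number is at most
$2^{Ce^2kn}$: the number of isomorphism classes of solutions of the YBE of cardinality $n$
that have at most $k$ orbits and satisfy $e(|Y|)\leq e$ for every orbit $Y$. On the other
hand, if $n=2km$ with $m\geq2$, then there are at least $2^{k(n/2-2-\log n)}$ classes with
exactly $k$ orbits, all of cardinality $2m$.
\end{theorem}

\begin{proof}
We may assume that $n>1$. There are at most $2^n$ choices for the cardinalities
$n_1,n_2,\dots$ of the orbits. Up to conjugacy, the permutation group lies in a direct product
$W$ of groups given by Lemma \ref{wreath}, one for each orbit with $n_i>1$. There are at most
$\prod_i2^{8(\log n_i)^3}=2^{O(n)}$ such products. Each has order at most $2^{7n}$, because
$13(\log p)/p\leq7$ for every prime $p$. The upper bound now follows from Proposition
\ref{inW}. The lower bound follows from Proposition \ref{lower} with $p=2$, since
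$k!\,m^{k-1}\leq n^k$.
\end{proof}

A comparison of the two theorems shows that, in general, a solution can only be found inside
much larger indecomposable solutions.

\begin{corollary}
There exists $c>0$ such that, for every sufficiently large multiple $n$ of $4$, some solution
of the YBE of cardinality $n$ does not embed in any indecomposable solution of cardinality at
most $cn^2/(\log n)^2$.
\end{corollary}

\begin{proof}
Let $c\leq1$, so that $cn^2/(\log n)^2\leq n^2$. By Theorem \ref{main2}, there are at most
$n^2\,2^{4Ccn^2}$ indecomposable solutions of cardinality at most $cn^2/(\log n)^2$. Each has
at most $n^{2n}$ subsets of cardinality $n$. By Theorem \ref{main3} with $k=n/4$, there are at
least $2^{n^2/8-O(n\log n)}$ non-isomorphic solutions of cardinality $n$. So any $c\leq 1$ with
$0<c<1/(32C)$ has the required property.
\end{proof}

\begin{remark}
{\rm Proposition \ref{sharp} shows that the factor $e^2$ is necessary in Theorem \ref{main1}.
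We do not know whether it can be removed from Theorem \ref{main2}. In particular, for powers
$n$ of $2$ we have only proved that $n/2-2\leq\log i(n)\leq Cn(\log n)^2$, and it remains open
whether $i(n)=2^{O(n)}$.}
\end{remark}

\end{document}
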